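\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,{\rm d}}
\numberwithin{equation}{section}

\title[Bandlimited and polynomial near-minimizers]{On bandlimited and polynomial near-minimizers for the sign uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sign uncertainty constants $\bA_\pm(d)$ measure how soon a Fourier eigenfunction on $\R^d$ which vanishes at the origin can stop changing sign.
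We prove, for both signs and in every dimension, that they are unchanged if only bandlimited Schwartz functions compete in the underlying extremal problem. This settles a conjecture of Gon\c calves, Oliveira e Silva \& Ramos.
We also show that polynomials of degree $n$ times a Gaussian reach $\bA_\pm(d)$ up to a factor $1+C\sqrt{d/n}$, with $C$ absolute, and that they are asymptotically optimal in high dimensions if and only if $n/d\to\infty$. This answers a question and proves a conjecture of Cohn, Dong \& Gon\c calves.
Finally, we determine the sign of every radial minimizer near the origin.
\end{abstract}

\maketitle

\section{Introduction}

Bourgain, Clozel \& Kahane \cite{BCK10} discovered an uncertainty principle for the signs of a function and of its Fourier transform,
\[\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}\d x,\]
and Cohn \& Gon\c calves \cite{CG19} found a companion principle which is tied to sphere packing.
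To describe both, fix a sign $s\in\{+,-\}$, identified with $\pm1$. The class $\A_s(d)$ consists of the continuous even functions $f:\R^d\to\R$ such that:
\begin{itemize}
\item $f$ and $\widehat f$ are integrable;
\item $f\geq0$ outside some ball, and $\widehat f(0)\leq0$;
\item $s\widehat f\geq0$ outside some ball, and $sf(0)\leq0$.
\end{itemize}
With $r(f):=\inf\{r>0:f(x)\geq0\text{ if }|x|\geq r\}$, the two principles assert the positivity of
\begin{equation}\label{eq:A}
\bA_s(d):=\inf_{f\in\A_s(d)\setminus\{{\bf 0}\}}\sqrt{r(f)r(s\widehat f)}.
\end{equation}
Let $\E_s(d)$ be the set of nonzero radial $f\in\A_s(d)$ with $\widehat f=sf$ and $f(0)=0$. By \cite[Theorem 3]{GOeSS17} for $s=+$, and \cite[Theorem 1.4]{CG19} for $s=-$,
\begin{equation}\label{eq:min}
\bA_s(d)=\min_{f\in\E_s(d)}r(f).
\end{equation}
Explicit minimizers are known in a few cases, notably $(s,d)=(-,1)$, $(-,8)$, $(-,24)$ and $(+,12)$; see \cite{CG19}. The behavior in high dimensions was recently determined by OpenAI \cite[Ch.~1, Theorem 1.2]{OAI26}:
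\begin{equation}\label{eq:pi}
\lim_{d\to\infty}\frac{\bA_s(d)}{\sqrt d}=\frac1\pi.
\end{equation}

Summation formulae and numerical methods apply to functions which are much more regular than a general element of $\A_s(d)$, so one would like to know that regularity costs nothing.
Write $\bA_s^{\mathcal S}(d)$ for the infimum in \eqref{eq:A} over Schwartz functions, and $\bA_s^{\mathcal B}(d)$ for the infimum over \emph{bandlimited} functions, those for which $\widehat f$ has compact support.
The difficulty is that a minimizer satisfies both constraints at the origin with equality, and mollification may violate them.
It was shown in \cite{BCK10} that $\bA_+^{\mathcal S}(d)\leq2\bA_+(d)$.
Gon\c calves, Oliveira e Silva \& Ramos \cite[Theorem 1]{GOeSR} proved that
\[\bA_+(1)=\bA_+^{\mathcal B}(1)=\bA_+^{\mathcal S}(1),\]
and for $d>1$ they lowered the factor $2$ by an amount which is exponentially small in $d$. They conjectured that the three constants agree for all $s$ and $d$ \cite[Conjecture 1]{GOeSR}.
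Their one-dimensional construction has since been used by Lee \cite{Le26} to find the limit of the analogous constant on cyclic groups.
To our knowledge, all other cases in which $\bA_s(d)=\bA_s^{\mathcal S}(d)$ has been established rest on an explicit minimizer.

Most numerical work takes place in a still smaller class. For $n\geq3$, let
\[\rho_s(d,n):=\inf\big\{r(f):f\in\E_s(d),\ f(x)=p(\pi|x|^2)e^{-\pi|x|^2},\ \deg p\leq n\big\},\]
where $p$ is a polynomial. Cohn, Dong \& Gon\c calves \cite[Theorem 1.2]{CDG24} proved that
\begin{equation}\label{eq:CDG}
\rho_s(d,n)\sim\sqrt{\frac d{2\pi}},\quad\text{if }d\to\infty\text{ and }3\leq n=o(d).
\end{equation}
They pointed out in \cite[\S1]{CDG24} that no proof was known that $\rho_s(d,n)\to\bA_s(d)$ as $n\to\infty$. At the end of \cite[\S2]{CDG24} they conjectured that the optimal asymptotics in $d$ can only be reached if $n/d\to\infty$.

\subsection{Main results}
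Our first result proves \cite[Conjecture 1]{GOeSR} in full, together with the convergence of $\rho_s(d,n)$. Both come with rates which are uniform in the dimension.

\begin{theorem}\label{thm:main}
For every $s\in\{+,-\}$ and $d\geq1$,
\[\bA_s(d)=\bA_s^{\mathcal B}(d)=\bA_s^{\mathcal S}(d)=\lim_{n\to\infty}\rho_s(d,n).\]
More precisely, there is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[(a)] For every $T\geq C\sqrt d$, there is a radial Schwartz function $b\in\A_s(d)$ such that $\widehat b$ is supported in $\{|\xi|<T\}$, $sb(0)<0$, $\widehat b(0)<0$, and
\[\max\{r(b),r(s\widehat b)\}\leq\Big(1+\frac{C\sqrt d}T\Big)\bA_s(d).\]
\item[(b)] For every $n\geq3$,
\[\bA_s(d)\leq\rho_s(d,n)\leq\Big(1+C\sqrt{\frac dn}\Big)\bA_s(d).\]
\end{itemize}
\end{theorem}

In \cite{BCK10,GOeSR}, room for mollification is created from a point near the origin at which a minimizer is negative. We take it from the tail instead.
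The tail of a minimizer is nonnegative, so deleting it lowers the integral by some $m>0$.
If the tail is first averaged over dilations close to the identity, then its Fourier transform is much smaller than $m$ wherever a sign is prescribed, and the damage can be repaired at a fraction of the gain.
It does not matter that $m$ is tiny, since these errors are proportional to it.

By part (b), degree $O(d/\eps^2)$ suffices for a relative error $\eps$. Our second result shows that no fixed multiple of $d$ suffices for all $\eps$, as predicted in \cite{CDG24}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, for $s\in\{+,-\}$ and $n\geq d\geq16$,
\begin{equation}\label{eq:lower}
\rho_s(d,n)\geq\frac{\sqrt d}\pi\Big(1+e^{-Cn/d}-\frac{C\log d}{\sqrt d}\Big).
\end{equation}
Consequently, for any sequence $n_d\geq3$, we have $\rho_s(d,n_d)/\bA_s(d)\to1$ as $d\to\infty$ if and only if $n_d/d\to\infty$.
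\end{theorem}

The proof of \eqref{eq:lower} follows the method of \cite[Ch.~1]{OAI26}, which bounds the Mellin transform in a strip by means of harmonic measure; see also \cite{Ed26}. What we add is a gain on the boundary of the strip which comes from the degree.
We do not know where, between $e^{-Cn/d}$ and $\sqrt{d/n}$, the true relative error lies in high dimensions.

The key step in \cite{GOeSR} is that minimizers for $(s,d)=(+,1)$ are negative on a punctured neighborhood of the origin, and a similar behavior is suggested there for higher dimensions. Our last result confirms this. For $s=-$, it is a pointwise counterpart to the mass concentration result \cite[Theorem 2]{GOeSR}.

\begin{theorem}\label{thm:sign}
Let $s\in\{+,-\}$, $d\geq1$, and let $f\in\E_s(d)$ satisfy $r(f)=\bA_s(d)$. Then there is $c_f>0$ such that $sf(x)\leq-c_f|x|^2$ for all sufficiently small $|x|$.
\end{theorem}

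\subsection{Outline}
Theorems \ref{thm:main}, \ref{thm:lower} and \ref{thm:sign} are proved in \S\ref{sec:main}, \S\ref{sec:lower} and \S\ref{sec:sign}, respectively.
Five lemmata are stated in \S\ref{sec:main} as they are needed, and their proofs are collected in \S\ref{sec:lemmata}.
In \S\ref{sec:torus} we record a consequence for Fourier series.

\subsection{Notation}
The letter $C$ denotes positive absolute constants, which may change from one occurrence to the next and never depend on $d$.
We always write $u=\pi|x|^2$, and $e_1$ is the first coordinate vector.
The open ball of radius $t$ about the origin of $\R^d$ is $B_t$. Its volume satisfies
\begin{equation}\label{eq:vol}
|B_{\sqrt d}|\geq2^d,\qquad|B_t|\leq(2\pi et^2/d)^{d/2}\leq e^{\pi t^2}.
\end{equation}
We put $r_0:=\sqrt d/9$, so that $|B_{r_0}|<\frac12$.
By \emph{Chebyshev's bound} we mean the inequality $|q(v)|\leq(2|v|)^n\max_{[-1,1]}|q|$, valid for complex polynomials $q$ of degree at most $n$ and real $|v|\geq1$.

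The Laguerre polynomials are defined by
\begin{equation}\label{eq:gen}
\sum_{j\geq0}L_j^{a}(y)v^j=(1-v)^{-a-1}e^{-yv/(1-v)}.
\end{equation}
In particular, $L_j^{a}=L_j^{a+1}-L_{j-1}^{a+1}$. We use the following classical facts \cite[Ch.~V and \S6.31]{Sz75}, \cite[18.14.8]{DLMF}.
The functions $\ell_j(x):=L_j^{d/2-1}(2u)e^{-u}$ form an orthogonal basis of the radial functions in $L^2(\R^d)$, and $\widehat\ell_j=(-1)^j\ell_j$.
The zeros of $L_j^{d/2}$ lie in $(0,4j+d+2)$. With $\beta_j:=\binom{j+d}d$,
\begin{equation}\label{eq:lag}
|L_j^{d/2}(y)|\leq\beta_je^{y/2}\text{ for }y\geq0,\quad\text{and hence }\|\ell_j\|_{L^\infty}\leq2\beta_j.
\end{equation}
Note that $\beta_j\leq(6j/d)^d$ if $j\geq d$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The identities in the theorem follow from (a) and (b), since restricting the class of functions cannot lower the infimum.

Fix a minimizer $f$ for \eqref{eq:min} with $\|f\|_{L^1}=1$, and write $r:=r(f)=\bA_s(d)$.
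The negative part of $f$ has integral $\frac12$, is bounded by $1$, and vanishes outside $B_r$. Hence $|B_r|\geq\frac12$.
Each $\rho_s(d,3)$ is finite, because two of $\ell_0,\dots,\ell_3$ have eigenvalue $s$. Together with \eqref{eq:CDG}, this gives
\begin{equation}\label{eq:size}
r_0<r\leq\rho_s(d,3)\leq C\sqrt d.
\end{equation}

\subsection{Proof of part (a)}
For $\tau\in\R$, let $U_\tau h(x):=e^{d\tau/2}h(e^\tau x)$, so that $\widehat{U_\tau h}=U_{-\tau}\widehat h$.
Given $\eps\in(0,\frac12]$, convolve $10d$ copies of the uniform probability density on $[-\frac\eps{20d},\frac\eps{20d}]$ with a smooth even probability density supported in $(-\frac\eps2,\frac\eps2)$. The result is a smooth even probability density $w$, supported in $(-\eps,\eps)$, with
\begin{equation}\label{eq:w}
\|w^{(j)}\|_{L^1}\leq(20d/\eps)^j,\quad0\leq j\leq10d.
\end{equation}
Define
\[\D h:=\int_\R w(\tau)U_\tau h\d\tau,\qquad\gamma:=\int_\R w(\tau)\cosh(d\tau/2)\d\tau\geq1.\]
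Since $w$ is even, $\D$ commutes with the Fourier transform, and
\[\D h(0)=\gamma h(0),\qquad\int\D h=\gamma\int h,\qquad\|\D h\|_{L^1}\leq\gamma\|h\|_{L^1}.\]
If $h$ is nonnegative (or zero) outside $B_a$, then so is $\D h$ outside $B_{e^\eps a}$.

The next two lemmata provide a bandlimited function which dominates the Fourier transform of any averaged tail.

\begin{lemm}\label{lem:M}
Let $\omega(x):=(1+|x|^2/d)^{-5d}$. There is a continuous radial function $M$ such that $C^{-d}\omega\leq M\leq C^d\omega$, $\widehat M$ vanishes outside $B_{r_0}$, and
\[\widehat M(0)+sM(0)=1,\qquad M(0)\leq2,\qquad\widehat M(0)\leq3.\]
\end{lemm}

\begin{lemm}\label{lem:key}
The following holds for every sufficiently large absolute constant $K$. Let $t\geq2K\sqrt d$ and $\eps=K\sqrt d/t$. Let $h\geq0$ be a bounded, integrable, radial function which vanishes on $B_t$. Then $H:=\D h$ is smooth, and
\[|\widehat H(\xi)|\leq\tfrac1{10}\widehat H(0)M(\xi),\quad\text{if }|\xi|\geq r_0.\]
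\end{lemm}

We also need to know that the tail is not too light. This follows from Nazarov's uncertainty principle, which was brought into the subject in \cite{GOeSS17}.

\begin{lemm}\label{lem:tail}
If $f$ is radial, $\|f\|_{L^1}=1$, $\widehat f=sf$, and $t\geq\sqrt d$, then $\int_{|x|\geq t}|f|\geq e^{-Ct^2}$.
\end{lemm}

Fix an absolute $K\geq1$ as in Lemma \ref{lem:key}, so large that $r\leq2K\sqrt d$; see \eqref{eq:size}. For the rest of this section,
\[t\geq2K\sqrt d,\qquad\eps:=K\sqrt d/t,\qquad R:=e^\eps r.\]

\noindent\textit{Step 1. Replace the tail of $f$ by one of known shape.}

Set $F_1:=\D(f\one_{B_t})$, $F_2:=\D(f\one_{\R^d\setminus B_t})$, and $m:=\int F_2$.
Since $t\geq r$, Lemma \ref{lem:key} applies to $F_2$, and Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:m}
m\geq\gamma e^{-Ct^2}>0.
\end{equation}
The function $F_1=\D f-F_2$ is continuous, nonnegative outside $B_R$, and zero outside $B_{2t}$. For $\lambda>0$, define
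\begin{align*}
g_\lambda&:=\D f-(F_2+s\widehat F_2)+\lambda m(M+s\widehat M)\\
&\phantom{:}=F_1-s\widehat F_2+\lambda m(M+s\widehat M).
\end{align*}
All terms are radial, continuous and integrable, and the first line shows that $\widehat g_\lambda=sg_\lambda$.
Since $F_1(0)=0$, the second line and Lemmata \ref{lem:M} and \ref{lem:key} give
\begin{gather}
sg_\lambda(0)=(\lambda-1)m;\label{eq:g0}\\
(\lambda-\tfrac1{10})mM\leq g_\lambda-F_1\leq(\lambda+\tfrac1{10})mM\quad\text{outside }B_{r_0}.\label{eq:gtail}
\end{gather}

\noindent\textit{Step 2. Remove the new tail on the Fourier side, and mollify.}

Let $g:=g_{1/10}$. Then $sg(0)=-\frac9{10}m$, $g\geq0$ outside $B_R$, and $0\leq g\leq\frac15mM$ outside $B_{2t}$.
Set $G_1:=\D(g\one_{B_{2t}})$, $G_2:=\D(g\one_{\R^d\setminus B_{2t}})$, and $m':=\int G_2$. Thus $0\leq m'\leq\frac35\gamma m$, and Lemma \ref{lem:key} applies to $G_2$. Consider
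\[b_0:=\D g-s\widehat G_2+\tfrac{m'}{10}M,\qquad\text{for which}\quad s\widehat b_0=G_1+s\tfrac{m'}{10}\widehat M.\]
Both functions are continuous and integrable. By Lemmata \ref{lem:M} and \ref{lem:key}, both are nonnegative outside $B_{e^\eps R}$, and $\widehat b_0$ has compact support in $B_{4t}$. At the origin,
\begin{align*}
sb_0(0)&=-\tfrac9{10}\gamma m-m'+s\tfrac{m'}{10}M(0)\leq-\tfrac9{10}\gamma m<0;\\
\widehat b_0(0)&=-\tfrac9{10}\gamma m+\tfrac{m'}{10}\widehat M(0)\leq-\tfrac9{10}\gamma m+\tfrac9{50}\gamma m<0.
\end{align*}
These inequalities are strict, so we may mollify as in \cite{BCK10,GOeSR}.
Let $\varphi$ be a smooth radial probability density supported in a small ball $B_\eta$, with $\widehat\varphi\geq0$, and put $b:=b_0\widehat\varphi$.
Then $b(0)=b_0(0)$ and $r(b)\leq e^\eps R$.
If $\eta$ is small enough, then $\widehat b=\widehat b_0*\varphi$ belongs to $C_0^\infty(B_{4t})$, is negative at the origin, and satisfies $r(s\widehat b)\leq e^\eps R+\eta\leq e^{3\eps}r$.
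Since $e^{3\eps}\leq1+C\eps$, part (a) follows on taking $t=T/4$.

\subsection{Proof of part (b)}
Now let $g:=g_1/m$. By \eqref{eq:g0}, $g(0)=0$. From \eqref{eq:gtail} and the inequality $\omega\leq(\pi d/u)^{5d}$, together with $\omega\geq4^{-5d}(1+\frac u{10d})^{-5d}\geq4^{-5d}e^{-u/2}$, we obtain
\begin{equation}\label{eq:g}
g\geq C^{-d}e^{-u/2}\text{ outside }B_R,\qquad|g|\leq(Cd/u)^{5d}\text{ outside }B_{2t}.
\end{equation}
Moreover, $\|F_1\|_{L^1}\leq\gamma$, $\|\widehat F_2\|_{L^1}\leq m|B_{r_0}|+\frac3{10}m$, and $\|M+s\widehat M\|_{L^1}\leq3+3|B_{r_0}|$. So \eqref{eq:m} gives
\begin{equation}\label{eq:gnorm}
\|g\|_{L^\infty}\leq\|g\|_{L^1}\leq e^{Ct^2}.
\end{equation}
Let $n\geq\Lambda t^2$ be an integer, where $\Lambda$ is a large absolute constant. In particular, $n\geq\Lambda d$. In Steps 3 and 4, the constants $C,C_1$ do not depend on $\Lambda$.\\

\noindent\textit{Step 3. Truncate the Laguerre expansion of $g$.}

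\begin{lemm}\label{lem:coef}
Let $g\in L^1(\R^d)$ be radial with $\widehat g=sg$, and let $g=\sum_ja_j\ell_j$ be its expansion in $L^2$. Then $a_j=0$ unless $(-1)^j=s$, and for $j\geq1$,
\[|a_j|\leq e\,2^{d/2}\sqrt j\,\Big(e^{-j/4}\|g\|_{L^1}+\sup_{u\geq j/4}|g|\Big).\]
\end{lemm}

Let $j>n$. If $\Lambda$ is large, then $u\geq j/4$ implies $|x|\geq2t$, and \eqref{eq:gnorm} gives $e^{-j/4}\|g\|_{L^1}\leq e^{-j/5}\leq(25d/j)^{5d}$.
Lemma \ref{lem:coef}, \eqref{eq:g}, \eqref{eq:lag} and the crude bound $\sqrt j\leq(2j/d)^d$ then yield
\[|a_j|\,\|\ell_j\|_{L^\infty}\leq C^d(d/j)^{3d}.\]
Also, $\sum_{j>n}(d/j)^{3d}\leq\frac n{3d-1}(d/n)^{3d}\leq(d/n)^{2d}$. Hence $P:=\sum_{j\leq n}a_j\ell_j$ satisfies $\widehat P=sP$, and
\begin{equation}\label{eq:delta}
\|g-P\|_{L^\infty}\leq\delta:=(C_1d/n)^{2d}.
\end{equation}
We take $C_1\geq2$, which ensures that $e^{-n}\leq\delta$.\\

\noindent\textit{Step 4. Restore the sign outside $B_R$.}

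Uniform approximation says nothing about the sign of $P$ far from the origin. We correct it with a polynomial eigenfunction which stays bounded below on a very large annulus, and dominates $P$ beyond it. Write $E_N(u):=\sum_{j\leq N}u^j/j!$.

\begin{lemm}\label{lem:Q}
Suppose that $N/d$ exceeds a suitable absolute constant, and that $(-1)^N=s$. Then $Q(x):=(E_N(u)+sL_N^{d/2}(u))e^{-u}$ satisfies $\widehat Q=sQ$, $|Q(0)|\leq2\beta_N$, and
\[Q\geq\tfrac12-\beta_Ne^{-u/2}\ \text{ if }u\leq\tfrac N2,\qquad Q\geq\tfrac12E_N(u)e^{-u}\ \text{ if }u\geq\tfrac N2.\]
\end{lemm}

Choose $N\in\{700n,700n+1\}$ with $(-1)^N=s$. The lemma applies if $\Lambda$ is large, and
\begin{equation}\label{eq:small}
\delta\beta_N\leq(C_1d/n)^{2d}(6N/d)^d\leq(C/\Lambda)^d.
\end{equation}
Let $\ell:=e^{-u}$ if $s=+$, and $\ell:=(1-4u/d)e^{-u}$ if $s=-$. In both cases $\widehat\ell=s\ell$, $\ell(0)=1$, and $|\ell|\leq4e^{-u/2}$. Define
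\[\kappa:=P(0)+2\delta Q(0),\qquad P^*:=P-\kappa\ell,\qquad h:=P^*+2\delta Q.\]
Then $\widehat h=sh$ and $h(0)=0$. Since $g(0)=0$, we have $|\kappa|\leq5\delta\beta_N$. We claim that $h>0$ outside $B_R$ if $\Lambda$ is large.

Suppose first that $|x|\geq R$ and $u\leq N/2$. By \eqref{eq:delta}, Lemma \ref{lem:Q} and \eqref{eq:g},
\[h\geq(g-\delta)-20\delta\beta_Ne^{-u/2}+(\delta-2\delta\beta_Ne^{-u/2})\geq(C^{-d}-22\delta\beta_N)e^{-u/2},\]
and this is positive by \eqref{eq:small}.

Suppose now that $u\geq N/2\geq350n$. Write $P^*=p(u)e^{-u}$, with $\deg p\leq n$.
By \eqref{eq:gnorm}--\eqref{eq:small}, $\|P^*\|_{L^\infty}\leq e^{Ct^2}+21\delta\beta_N\leq e^n$. Thus $|p|\leq e^{2n}$ on $[0,n]$, and Chebyshev's bound gives $|p(u)|\leq(4e^2u/n)^n$.
On the other hand, $E_N(u)\geq u^{2n}/(2n)!\geq(u/2n)^{2n}$. Since $16e^3<350$,
\[\frac{|p(u)|}{E_N(u)}\leq\Big(\frac{16e^2n}u\Big)^n<e^{-n}\leq\delta.\]
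By Lemma \ref{lem:Q}, $|P^*|<2\delta Q$ in this range, and the claim is proved.\\

\noindent\textit{Step 5. Choose the parameters.}

Fix $\Lambda$ as required above. Given $n\geq4K^2\Lambda d$, take $t=\sqrt{n/\Lambda}$. The function $h$ belongs to $\E_s(d)$, and shows that
\[\rho_s(d,701n)\leq R=e^\eps r\leq\big(1+2K\sqrt{\Lambda d/n}\big)\bA_s(d).\]
As $\rho_s(d,\cdot)$ is nonincreasing, this proves (b) for all degrees exceeding an absolute multiple of $d$.
For the remaining degrees, (b) follows from \eqref{eq:size}, which gives $\rho_s(d,3)\leq C\bA_s(d)$. The proof of Theorem \ref{thm:main} is complete.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $n\geq d\geq16$, and let $f=p(u)e^{-u}\in\E_s(d)$ satisfy $\deg p\leq n$ and $\|f\|_{L^1}=1$.
Integrating each monomial, we find that, for $\operatorname{Re}z<d$,
\begin{equation}\label{eq:Z}
Z(z):=\int_{\R^d}f(x)|x|^{-z}\d x=\pi^{z/2}\frac{\Gamma(\frac{d-z}2)}{\Gamma(\frac d2)}X(z),
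\end{equation}
where $X$ is a polynomial of degree at most $n$.
For $0<z<d$, the Fourier transform of $|x|^{-z}$ is $\pi^{z-d/2}\Gamma(\frac{d-z}2)\Gamma(\frac z2)^{-1}|\xi|^{z-d}$. Hence $\widehat f=sf$ implies $X(d-z)=sX(z)$.
For $a>0$ and $\tau\in\R$, the product formula for $\Gamma$ gives
\begin{align*}
\psi_a(\tau):=\log\frac{\Gamma(\frac a2)}{|\Gamma(\frac{a+i\tau}2)|}
&=\frac12\sum_{j\geq0}\log\Big(1+\frac{\tau^2}{(a+2j)^2}\Big)\\
&=\int_0^\infty(1-\cos\tau y)\frac{e^{-ay}}{y(1-e^{-2y})}\d y.
\end{align*}

\noindent\textit{Step 1. On both lines $z=i\tau$ and $z=d+i\tau$,}
\begin{equation}\label{eq:bdry}
\log|X(z)|\leq\psi_d(\tau)-n\one_{\{|\tau|\geq100n\}}.
\end{equation}

By symmetry, we may take $z=i\tau$. Since $|Z(i\tau)|\leq1$, we have $\log|X(i\tau)|\leq\psi_d(\tau)$ for all $\tau$.
Comparing the series with an integral gives $\psi_d(\tau)\leq\pi|\tau|/4$. Thus $|X(i\tau)|\leq e^n$ for $|\tau|\leq n$, and Chebyshev's bound yields
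\[\log|X(i\tau)|\leq n+n\log(2|\tau|/n)\leq\tfrac1{12}|\tau|-n,\quad\text{if }|\tau|\geq100n.\]
For $|\tau|\geq2d$, at least $|\tau|/4$ indices $j$ satisfy $d+2j\leq|\tau|$, so that $\psi_d(\tau)\geq\frac{\log2}8|\tau|\geq\frac1{12}|\tau|$. This proves \eqref{eq:bdry}.\\

\noindent\textit{Step 2. Let $\eta:=\pi^{-1}e^{-100\pi n/d}$. For $\sigma=\sqrt d$ and all $\tau\in\R$,}
\begin{equation}\label{eq:Zbound}
|Z(\sigma+i\tau)|\leq C\Big(\frac{\pi e^{-\eta}}{\sqrt d}\Big)^\sigma\Big(1+\frac{\tau^2}{d^2}\Big)^{-1}.
\end{equation}

For $0\leq\sigma\leq d$, put $c_\sigma(y):=\cosh((\frac d2-\sigma)y)/\cosh(\frac d2y)\in(0,1]$, and
\[V(\sigma+i\tau):=\int_0^\infty(1-c_\sigma(y)\cos\tau y)\frac{e^{-dy}}{y(1-e^{-2y})}\d y.\]
This function is nonnegative and continuous on the closed strip, harmonic inside, and equal to $\psi_d(\tau)$ on the boundary.
The subharmonic function $\log|X|-V$ is bounded above by a multiple of $\log(2+|\tau|)$, so it is nonpositive by \eqref{eq:bdry} and the Phragm\'en--Lindel\"of principle.

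Let $0<\sigma\leq d/2$. For each $\tau$, the set $\{v:|\tau+v|>100n\}$ contains one of the half-lines $\pm(100n,\infty)$. The harmonic measure of $\{iv:|v|>100n\}$ in the strip, seen from $\sigma+i\tau$, is therefore at least
\[\frac1{2d}\int_{100n}^\infty\frac{\sin(\pi\sigma/d)}{\cosh(\pi v/d)-\cos(\pi\sigma/d)}\d v\geq\frac\sigma{d^2}\int_{100n}^\infty e^{-\pi v/d}\d v=\frac{\sigma\eta}d.\]
The two-constants theorem, \eqref{eq:bdry}, and the inequalities $n\geq d$, $c_\sigma\leq1$ now give
\begin{equation}\label{eq:X}
\log|X(\sigma+i\tau)|\leq V(\sigma+i\tau)-\sigma\eta\leq V(\sigma)+\psi_d(\tau)-\sigma\eta.
\end{equation}
By convexity in $\sigma$, $1-c_\sigma(y)\leq\sigma y\tanh(\frac d2y)$. Since $\frac1{2y}\leq(1-e^{-2y})^{-1}\leq\frac1{2y}+1$, we have
\begin{gather}
V(\sigma)\leq\frac\sigma2\int_0^\infty\tanh\Big(\frac v2\Big)\frac{e^{-v}}v\d v+\frac\sigma d=\frac\sigma2\log\frac\pi2+\frac\sigma d;\label{eq:V}\\
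\psi_{d-\sigma}(\tau)-\psi_d(\tau)\geq\frac\sigma2\int_0^\infty(1-\cos\tau y)\frac{e^{-dy}}y\d y=\frac\sigma4\log\Big(1+\frac{\tau^2}{d^2}\Big).\label{eq:psi}
\end{gather}
Here the integral in \eqref{eq:V} equals $\sum_{j\geq1}(-1)^{j-1}\log\frac{j+1}j$, the logarithm of the Wallis product.
Now take $\sigma=\sqrt d\in[4,d/4]$. From $\Gamma'(v)/\Gamma(v)\geq\log v-1/v$ we get
\begin{equation}\label{eq:Gamma}
\log\frac{|\Gamma(\frac{d-\sigma-i\tau}2)|}{\Gamma(\frac d2)}\leq-\frac\sigma2\log\frac d2+C-\psi_{d-\sigma}(\tau).
\end{equation}
Inserting \eqref{eq:X}--\eqref{eq:Gamma} into \eqref{eq:Z} proves \eqref{eq:Zbound}.\\

\noindent\textit{Step 3. Invert the Mellin transform.}

Let $\phi(v):=|\mathbb S^{d-1}|e^{dv}f(e^ve_1)$, so that $Z(\sigma+i\tau)=\int_\R\phi(v)e^{-\sigma v}e^{-i\tau v}\d v$.
Fourier inversion and \eqref{eq:Zbound} give $|\phi(v)|\leq Cd\,(\pi e^{v-\eta}/\sqrt d)^\sigma$.
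The negative part of $f$ has integral $\frac12$ and vanishes outside $B_{r(f)}$, whence
\[\frac12\leq\int_{-\infty}^{\log r(f)}|\phi(v)|\d v\leq C\sqrt d\,\Big(\frac{\pi e^{-\eta}r(f)}{\sqrt d}\Big)^{\sqrt d}.\]
Therefore $\log(\pi r(f)/\sqrt d)\geq\eta-C\log d/\sqrt d$, which implies \eqref{eq:lower}.

If $n_d/d\to\infty$, then $\rho_s(d,n_d)/\bA_s(d)\to1$ by Theorem \ref{thm:main}(b).
Otherwise there is an integer $k\geq1$ such that $n_d\leq kd$ for infinitely many $d$. For these $d$ we have $\rho_s(d,n_d)\geq\rho_s(d,kd)$. By \eqref{eq:lower} and \eqref{eq:pi}, the lower limit of $\rho_s(d,n_d)/\bA_s(d)$ along them is at least $1+e^{-Ck}$. This proves Theorem \ref{thm:lower}.

\section{Proof of Theorem \ref{thm:sign}}\label{sec:sign}

We again integrate over dilations, this time with an exponential weight. A related one-sided integral along rays is used in \cite[Ch.~1]{OAI26} to compare the two signs.

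Since $f\geq0$ outside a ball, the moment $I:=\int_{\R^d}|y|^2f(y)\d y$ exists in $(-\infty,\infty]$. We claim that $I>0$. Suppose that $I\leq0$, so that this integral converges absolutely. Let $\nu:=\frac d2+2$, and
\[g:=-\int_\R e^{-\nu|\tau|}U_\tau f\d\tau.\]
Since $\nu>\frac d2$, the integral converges both in $L^1$ and uniformly. Thus $g$ is radial, continuous and integrable, and $g(0)=0$. The weight is even, so $\widehat g=sg$.
The identity $-e^{-\nu|\tau|}=2\sinh(\nu\tau)\one_{\{\tau>0\}}-e^{\nu\tau}$ shows that, for $x\neq0$,
\[g(x)=2\int_0^\infty\sinh(\nu\tau)e^{d\tau/2}f(e^\tau x)\d\tau-\frac I{|\mathbb S^{d-1}|\,|x|^{d+2}}.\]
If $|x|\geq r(f)$, then the last integrand is nonnegative. It is not identically zero, because a nonzero Fourier eigenfunction cannot have compact support.
Hence $g>0$ on the closed set $\{|x|\geq r(f)\}$. By continuity, $g\in\E_s(d)$ and $r(g)<r(f)=\bA_s(d)$. This contradicts \eqref{eq:min}, and proves the claim.

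We finish as in \cite[Lemma 1]{GOeSR}, an argument which goes back to Logan. Since $\widehat f=sf$ and $\int f=0$,
\[-\frac{sf(x)}{|x|^2}=\int_{\R^d}\frac{1-\cos(2\pi|x|y_1)}{|x|^2}f(y)\d y.\]
By dominated convergence on $B_{r(f)}$ and Fatou's lemma on its complement, the lower limit of the right-hand side as $x\to0$ is at least $2\pi^2I/d>0$. Theorem \ref{thm:sign} follows.

\section{Proofs of Lemmata}\label{sec:lemmata}

\begin{proof}[Proof of Lemma \ref{lem:M}]
The even entire function
\[S(y):=\frac32\int_{-1}^1(1-|v|)^2\cos(vy)\d v=\frac{6(y-\sin y)}{y^3}\]
satisfies $|S(y)|\leq e^{|\operatorname{Im}y|}$. On the real line, $S(y)\geq1-y^2/20$ and $C^{-1}\leq(1+y^2)S(y)\leq C$. Put
\[M_0(x):=S\Big(\frac{2\pi|x|}{45\sqrt d}\Big)^{5d}.\]
Then $M_0(0)=1$ and $C^{-d}\omega\leq M_0\leq C^d\omega$.
For $z\in\Co^d$ we have $|\operatorname{Im}(\sum z_j^2)^{1/2}|\leq|\operatorname{Im}z|$, so $M_0$ extends to an entire function bounded by $e^{2\pi r_0|\operatorname{Im}z|}$. By the Paley--Wiener theorem, the continuous function $\widehat M_0$ vanishes outside $B_{r_0}$.

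Let $J:=\int M_0$. On $B_{\sqrt d}$ we have $M_0\geq0.999^{5d}\geq0.99^d$, so $J\geq\frac32$ by \eqref{eq:vol}.
Also $\int\omega\leq\int\min\{1,(\sqrt d/|x|)^{2d}\}\d x=2|B_{\sqrt d}|$, so $J\leq C^d$.
The function $M:=M_0/(J+s)$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
In the variable $\log|x|$, the function $|x|^{d/2}H$ is the convolution of $|x|^{d/2}h$ with $w$. Since $H$ vanishes on $B_{t/2}$, it is smooth on $\R^d$.
With $\theta:=x\cdot\nabla+\frac d2$, we have $\theta^jH=(-1)^j\int w^{(j)}(\tau)U_\tau h\d\tau$. Hence, by \eqref{eq:w} and $\|h\|_{L^1}\leq\widehat H(0)$,
\[\|\theta^jH\|_{L^1}\leq e^{d/4}(20d/\eps)^j\widehat H(0),\quad0\leq j\leq10d.\]
On radial functions,
\[|x|^{10d}\Delta^{5d}=\prod_{j=0}^{5d-1}\big(\theta-\tfrac d2-2j\big)\big(\theta+\tfrac d2-2j-2\big),\]
and each constant in this product is at most $20d\leq10d/\eps$ in absolute value. As $|x|\geq t/2$ on the support of $H$, and $\eps t=K\sqrt d$, it follows that
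\[(2\pi|\xi|)^{10d}|\widehat H(\xi)|\leq\|\Delta^{5d}H\|_{L^1}\leq e^{d/4}\Big(\frac{60\sqrt d}K\Big)^{10d}\widehat H(0).\]
If $|\xi|\geq r_0$, then $d/|\xi|^2\leq82(1+|\xi|^2/d)^{-1}$, and so $|\widehat H(\xi)|\leq(C/K)^{10d}\widehat H(0)\omega(\xi)$. Since $\omega\leq C^dM$, the lemma follows for large $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Nazarov's theorem \cite{Na93} states that, for $\phi\in L^2(\R)$ and sets $E,F\subseteq\R$ of finite measure,
\[\|\phi\|_{L^2}^2\leq Ce^{C|E||F|}\Big(\int_{\R\setminus E}|\phi|^2+\int_{\R\setminus F}|\widehat\phi|^2\Big).\]
Let $\mu:=\int_{|x|\geq t}|f|$; we may assume that $\mu\leq\frac12$. Take $\phi(v):=f(ve_1)$, so that $|\phi|\leq1$.
By \eqref{eq:vol}, a sphere of radius $v\geq\sqrt d$ has area $d|B_v|/v\geq2$. Hence $\int_{|v|\geq t}|\phi|\leq\mu$, and $|\widehat\phi|\leq\|\phi\|_{L^1}\leq2t+1$.
Since $\widehat f=sf$, we have $s\widehat\phi(v)=\int_{\R^{d-1}}f(v,x')\d x'$ almost everywhere (there is no integration if $d=1$), and so $\int_{|v|\geq t}|\widehat\phi|\leq\mu$.
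With $E=F=[-t,t]$, we conclude that $\|\phi\|_{L^2}^2\leq e^{Ct^2}\mu$. On the other hand,
\[\frac12\leq\int_{B_t}|f|\leq\frac{d|B_t|}t\int_0^t|\phi|\leq t^{3/2}e^{\pi t^2}\|\phi\|_{L^2}.\]
The last two inequalities give $\mu\geq e^{-Ct^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
The first assertion holds because $\widehat\ell_j=(-1)^j\ell_j$. Consider the Bargmann transform along a complex line,
\[\mathfrak Bg(\zeta):=\int_{\R^d}g(x)e^{2\pi\zeta x_1-\pi|x|^2-\pi\zeta^2/2}\d x,\quad\zeta\in\Co.\]
By \eqref{eq:gen}, $\sum_j\ell_jv^j=(1-v)^{-d/2}e^{-u(1+v)/(1-v)}$, and $\mathfrak B$ maps this Gaussian to $2^{-d/2}e^{-\pi\zeta^2v/2}$.
Comparing Taylor coefficients in $v$ determines $\mathfrak B\ell_j$. Since the kernel of $\mathfrak B$ lies in $L^2$,
\[\mathfrak Bg(\zeta)=2^{-d/2}\sum_{j\geq0}\frac{a_j}{j!}\Big(-\frac{\pi\zeta^2}2\Big)^j.\]
In particular, $\mathfrak Bg(i\zeta)=s\mathfrak Bg(\zeta)$. To bound $|\mathfrak Bg|$ on the circle $\pi|\zeta|^2=2j$, we may therefore assume that $a:=\operatorname{Re}\zeta$ satisfies $\pi a^2\geq j$.
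Then $\pi|x-ae_1|^2\geq j/4$ whenever $u\leq j/4$, so
\[|\mathfrak Bg(\zeta)|\leq e^{\pi|\zeta|^2/2}\int_{\R^d}|g(x)|e^{-\pi|x-ae_1|^2}\d x\leq e^j\Big(e^{-j/4}\|g\|_{L^1}+\sup_{u\geq j/4}|g|\Big).\]
By Cauchy's estimate, the right-hand side also bounds $2^{-d/2}|a_j|j^j/j!$. It remains to use $j!\leq e\sqrt j\,(j/e)^j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
The Fourier transform of $e^{-(1-v)u}$ is $(1-v)^{-d/2}e^{-u/(1-v)}$. Expanding in $v$ by \eqref{eq:gen}, we see that the transform of $u^je^{-u}/j!$ is $L_j^{d/2-1}(u)e^{-u}$. Summing over $j\leq N$, the transform of $E_N(u)e^{-u}$ is $L_N^{d/2}(u)e^{-u}$.
Thus $\widehat Q=sQ$, and \eqref{eq:lag} gives $|Q(0)|\leq1+\beta_N\leq2\beta_N$.

If $u\leq N/2$, then $1-E_N(u)e^{-u}=e^{-u}\sum_{j>N}u^j/j!\leq u/N\leq\frac12$, and the first lower bound follows from \eqref{eq:lag}.

Next let $u=vN$, with $\frac12\leq v\leq5$. The concave function $1+\log v-\frac v2$ exceeds $\frac1{20}$ at both endpoints. If $N/d$ is large, it follows that
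\[E_N(u)e^{-u/2}\geq\frac{u^Ne^{-u/2}}{N!}\geq\frac{e^{N/20}}{e\sqrt N}\geq2(6N/d)^d\geq2\beta_N.\]
By \eqref{eq:lag}, $|L_N^{d/2}(u)|\leq\frac12E_N(u)$ in this range.

Finally, if $u\geq5N\geq4N+d+2$, then $u$ lies beyond the zeros of $L_N^{d/2}$. Hence $L_N^{d/2}(u)$ has the sign $(-1)^N=s$, and $Q\geq E_N(u)e^{-u}$.
\end{proof}

\section{A consequence for Fourier series}\label{sec:torus}

Let $\mathbb T^d=\R^d/\Z^d$, identified with $[-\frac12,\frac12)^d$.
Following \cite[\S6]{GOeSR}, let $\mathbb P_s(\mathbb T^d)$ be the infimum of $\sqrt{ak}$ over the reals $a>0$ and integers $k\geq1$ for which some nonzero, continuous, even $g:\mathbb T^d\to\R$ with $\widehat g\in\ell^1$ satisfies
\[g(x)\geq0\text{ if }|x|\geq a,\quad s\widehat g(j)\geq0\text{ if }|j|\geq k,\quad\widehat g(0)\leq0,\quad sg(0)\leq0.\]
The following comparison was obtained in \cite{GOeSR} for $(s,d)=(+,1)$.

\begin{prop}
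For every $s\in\{+,-\}$ and $d\geq1$, we have $\mathbb P_s(\mathbb T^d)\leq\bA_s(d)$.
\end{prop}

\begin{proof}
By \cite[Proposition 4]{GOeSR}, $\mathbb P_s(\mathbb T^d)\leq\bA_s^{\mathcal B}(d)$ for all $s$ and $d$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
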